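\documentclass[a4paper,oneside,10pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\parskip\smallskipamount

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\newtheorem*{intro2}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\IZ{\mathbb Z}
\def\IR{\mathbb R}
\def\IH{\mathbb H}
\def\dx{\mathrm d}
\def\lap{\Delta}
\def\Ord{\mathrm O}
\def\teich{\mathcal T}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On the geodesic periods of eigenfunctions of the Laplacian\\
for generic hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the integrals of Laplace eigenfunctions over closed geodesics on
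closed hyperbolic surfaces of genus $g\ge 3$. We prove that every surface
outside a meagre null set in Teichm\"uller space has the following property:
for each eigenvalue and each closed geodesic, simple or not, the period does
not vanish on the eigenspace. This is false in genus two. The proof follows an
eigenvalue analytically while a geodesic is pinched. Near the limit, one
vanishing period produces infinitely many by Dehn twisting, and these force a
hidden symmetry of the limit surface.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Let $X$ be a closed, oriented hyperbolic surface and $\lap$ its non-negative
Laplacian. The \emph{period} of a function $u$ along a closed geodesic
$\gamma$ is
\[
  P_\gamma(u)=\int_\gamma u\,\dx s.
\]
If $E_\lambda$ denotes the real eigenspace of an eigenvalue $\lambda$, we put
\[
  p_\gamma(\lambda)=\sum_i P_\gamma(u_i)^2,
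\]
where the $u_i$ form an orthonormal basis of $E_\lambda$. These numbers are
the coefficients on the spectral side of the relative trace formula for
$\gamma$. On arithmetic surfaces, periods are tied to central values of
$L$-functions by Waldspurger's formula \cite{waldspurger}. The non-vanishing
problem asks for which pairs $(\gamma,\lambda)$ one has
$p_\gamma(\lambda)\ne0$. An isometry of $X$ can force a period to vanish, and
the natural expectation is that no period vanishes on a generic surface.

The known results are much weaker. After work of Good \cite{good} and Hejhal
\cite{hejhal}, Zelditch \cite{zelditch} showed that
$\sum_{\lambda\le T^2}p_\gamma(\lambda)$ equals a positive multiple of $T$ up
to a bounded error. So at least a multiple of $T$ terms are non-zero, while the
number of eigenfunctions is of order $T^2$. The upper bound of Sogge, Xi and
Zhang \cite{sxz} improves this count by a logarithm. Other non-vanishing
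results for infinitely many eigenvalues are due to Reznikov \cite{reznikov} and
to Martin, McKee and Wambach \cite{mmw}. In the opposite aspect, Constantinescu
and Nordentoft \cite{cn} fix a Maass form on the modular surface and prove that
its period is non-zero for a set of geodesics of density one. To our knowledge,
no closed hyperbolic surface was known to carry even one geodesic $\gamma$ with
$p_\gamma(\lambda)\ne0$ for all $\lambda$.

Let $\teich_g$ be the Teichm\"uller space of genus $g$. We call a subset of a
real-analytic manifold \emph{thin} if it is covered by countably many zero sets
of non-zero analytic functions, each defined on a connected open set. A thin
set is meagre and has measure zero. In section \ref{periods} we show

\begin{intro}
Let $g\ge3$. For every $X$ outside a thin subset of $\teich_g$, we have
$p_\gamma(\lambda)\ne0$ for all closed geodesics $\gamma$ and all eigenvalues
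$\lambda$.
\end{intro}

Nothing is assumed or proved about multiplicities. The theorem concerns
generic surfaces only, and it does not decide the question for any particular
one. There are exceptions in every genus, and in genus two the conclusion fails
on an open set (remark \ref{sharp}).

The proof also covers linear combinations of geodesics, and it has the
following consequences.

\begin{intro2}
Let $g\ge3$. Every $X$ outside a thin subset of $\teich_g$ has the following
properties.
\begin{enumerate}
\item There is an orthonormal basis $(\phi_n)$ of eigenfunctions such that
$P_\gamma(\phi_n)\ne0$ for all $n$ and all closed geodesics $\gamma$, and such
that $P_\gamma(\phi_n)/P_{\gamma'}(\phi_n)$ is transcendental whenever
$\gamma,\gamma'$ are distinct simple closed geodesics.
\item For any simple closed geodesic $\gamma$, the set of all eigenvalues can
be recovered from the length of $\gamma$ and the lengths, with multiplicities,
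of the geodesic arcs that are perpendicular to $\gamma$ at both ends.
\end{enumerate}
\end{intro2}

We outline the argument. Transversality methods such as Uhlenbeck's
\cite{uhlenbeck} require an infinite-dimensional supply of perturbations, which
$\teich_g$ does not offer. We use analytic continuation instead. If a period
vanishes on an open set of surfaces, it keeps vanishing along analytic
eigenvalue branches while a geodesic $\alpha$ is pinched. This general strategy
was used by Wolpert \cite{wolpert2} and by Hillairet and Judge \cite{hj} in
their work on cusp forms. Its difficulty is that almost nothing is known about
the limit of a branch. It could be a cusp form, whose periods are as
inaccessible as the original ones.

Our argument does not identify the limit. It rests on two observations. First,
when $\alpha$ is short, the branches are periodic under the twist along
$\alpha$, but the geodesics that cross $\alpha$ are not. Hence the vanishing of
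$P_\gamma$ on an eigenspace implies that of $P_{T^{jm}\gamma}$ on the same
eigenspace for all $j\in\IZ$. Here $T$ is the Dehn twist along $\alpha$, and
$m$ is a positive integer. Letting $j\to\infty$, we may replace $\gamma$ with
the simple curve $\alpha$.

Second, if a simple closed geodesic $\beta$ crosses $\alpha$ exactly once, all
the geodesics $T^j\beta$ pass through one point. As $\alpha$ is pinched, this
pencil closes up on a geodesic that joins two cusps. The integral of the limit
function over a rotating geodesic then vanishes to infinite order in the angle.
A moment argument shows that the function is odd under a half-turn of the
hyperbolic plane, which is impossible for a generic limit surface.

Section \ref{geometry} contains the facts on pinching and twisting that we
need. In section \ref{eigenfunctions} we estimate eigenfunctions in a collar,
control the eigenvalue branches and give the moment argument. These results are
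combined in section \ref{periods}. The analytic perturbation theory is
collected in the appendix. Throughout, $C$ and $\kappa$ denote positive
constants that may change from line to line.

\section{Pinching and twisting}\label{geometry}
We identify a non-trivial free homotopy class of unoriented closed curves with
its geodesic, and we write $i(\cdot,\cdot)$ for the geometric intersection
number. In this section and the next, $g\ge3$, and $\alpha$ is a non-separating
simple closed curve with Dehn twist $T$.

\subsection{The degenerating family}\label{family}
Choose Fenchel-Nielsen coordinates for a pants decomposition that contains
$\alpha$. They are real-analytic coordinates on $\teich_g$ \cite{buser}. Let
$\ell>0$ be the length of $\alpha$, and let $\theta\in\IR$ be its twist,
normalised so that $T$ changes $\theta$ by one. We fix the other $6g-8$
coordinates and denote the surface by $X(\ell,\theta)$. The fixed coordinates
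determine the \emph{limit surface} $Y\in\teich_{g-1,2}$, which is connected, of
genus $g-1$ and has two cusps. Constants may depend on $Y$, but not on $\ell$
or $\theta$, except in section \ref{dehn}.

For small $\ell$, the geodesic $\alpha$ has a collar
$Z=\IR/\IZ\times[-1/2,1/2]$ with the metric
\begin{equation}\label{metric}
  r^2\,\dx x^2+r^{-2}\,\dx a^2,\qquad r=(\ell^2+a^2)^{1/2}.
\end{equation}
The area form is $\dx x\,\dx a$. If $\rho$ is the signed distance from
$\alpha$, then $a=\ell\sinh\rho$ and $r=\ell\cosh\rho$.

We use the trivialisation of this family constructed by Schulze
\cite[sections 1.1--1.3]{schulze}. It identifies
$X(\ell,\theta)\setminus\alpha$ with $Y$ in such a way that the following
holds for some $\ell_0>0$.
\begin{itemize}
\item The induced metrics on $Y$ are independent of $\theta$ and depend
smoothly on $\ell\in[0,\ell_0]$. The value $\ell=0$ gives the metric of $Y$.
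\item On the two ends $\{0<\abs a\le1/2\}$ they are given by \eqref{metric}.
\end{itemize}
The twist enters only through the rotation with which the two halves of the
collar are glued.

\subsection{Geodesics under Dehn twists}\label{dehn}
Here the surface $X=\Gamma\backslash\IH$ is fixed. Both lemmas are classical
hyperbolic geometry.

\begin{lem}\label{growth}
For every closed geodesic $\gamma$ and every smooth function $u$ on $X$,
\[
  P_{T^j\gamma}(u)=\abs j\,i(\gamma,\alpha)\,P_\alpha(u)+\Ord(1),
  \qquad\abs j\to\infty.
\]
\end{lem}
\begin{proof}
Put $n=i(\gamma,\alpha)$. If $n=0$, then $T^j\gamma=\gamma$. Otherwise a lift
of $\gamma$ crosses a sequence of lifts of $\alpha$, with $n$ of them in each
period. Join consecutive ones by their common perpendiculars. This makes
$\gamma$ homotopic to a closed polygon that consists of $n$ perpendiculars and
$n$ sides running along $\alpha$. The twist $T^j$ preserves the perpendiculars
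and changes the lengths of the other sides to $\abs j\ell+\Ord(1)$.

Two consecutive long sides of the lifted polygon lie on geodesics at a fixed
positive distance, and they start at the feet of the common perpendicular. For
large $\abs j$ the lifted polygon is therefore a quasi-geodesic with constants
independent of $j$. So $T^j\gamma$ splits into $n$ segments whose endpoints are
at bounded distance from those of the long sides. Two geodesic segments with
this property are exponentially close away from their ends, so the integrals of
$u$ over them differ by $\Ord(1)$. Each long side contributes
$\abs jP_\alpha(u)+\Ord(1)$.
\end{proof}

Now let $\beta$ be a simple closed geodesic with $i(\alpha,\beta)=1$. Let
$\alpha^-,\alpha^+$ be consecutive lifts of $\alpha$ along a lift of $\beta$,
let $\delta$ be their common perpendicular, and let $p$ be its midpoint. The
half-turn $\sigma$ about $p$ interchanges $\alpha^-$ and $\alpha^+$. For a
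function $u$ on $X$ with lift $\tilde u$, we put
\begin{equation}\label{v}
  v=\tilde u+\tilde u\circ\sigma.
\end{equation}

\begin{lem}\label{pencil}
There are points $q_j\in\alpha^+$, $j\in\IZ$, that follow each other in order
at distance $\ell/2$, such that
\[
  P_{T^j\beta}(u)=\int_p^{q_j}v\,\dx s.
\]
In the lifted collar around $\alpha^+$ we have $v(x,a)=u(x,a)+u(x_0-x,-a)$ for
some $x_0$.
\end{lem}
\begin{proof}
Let $B\in\Gamma$ be the translation along the lift of $\beta$ that maps
$\alpha^-$ to $\alpha^+$. For a suitable generator $A$ of the stabiliser of
$\alpha^+$, the curve $T^j\beta$ is represented by $A^jB$. The isometry
$\sigma_j=A^jB\sigma$ preserves the orientation of $\IH$, maps $\alpha^+$ to
itself and interchanges its sides. So it is the half-turn about a point
$q_j\in\alpha^+$, and $\sigma_j=A^j\sigma_0$ gives the spacing.

The axis of $A^jB=\sigma_j\sigma$ passes through $p$ and $q_j$, and the segment
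from $\sigma q_j$ to $q_j$ is one period. This proves the first formula. The
second follows from $\tilde u\circ\sigma=\tilde u\circ\sigma_0$.
\end{proof}

\subsection{Hidden symmetries of the limit surface}
\begin{dfn}
A surface $Y\in\teich_{g-1,2}$ is \emph{exceptional} if it carries a non-zero
continuous function whose lift to $\IH$ is odd under some half-turn.
\end{dfn}

The next lemma is an instance of the generic maximality of Fuchsian groups,
cf.~Singerman \cite{singerman}.

\begin{lem}\label{maximal}
The exceptional surfaces form a thin subset of $\teich_{g-1,2}$.
\end{lem}
\begin{proof}
Let $Y=\Gamma_Y\backslash\IH$, and let $f$ be such a lift. The group $G$ of all
$h\in\mathrm{PSL}_2(\IR)$ with $f\circ h=\pm f$ is closed. It is a proper
subgroup, as $f\ne0$ vanishes at the centre of the half-turn. Its Lie algebra
is invariant under the Zariski dense group $\Gamma_Y$, so it is zero. Thus $G$
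is a Fuchsian group. It contains an element of order two, so $\Gamma_Y$ has
finite index at least two in $G$.

There are countably many topological types of such inclusions. For each type,
the surfaces in question form an analytic submanifold, a copy of the
Teichm\"uller space of $G$. Its complex dimension is that of the space of
$G$-invariant, integrable, holomorphic quadratic differentials on $Y$. It
remains to see that not all such differentials on $Y$ are $G$-invariant. They
are the sections of a line bundle of degree $4g'-2$ on the compactification of
$Y$, where $g'=g-1\ge2$. Since $4g'-2\ge2g'+1$, this bundle is very ample. So
the quotients of its sections separate points, and they cannot all descend to
$G\backslash\IH$.
\end{proof}

\section{Eigenfunctions on degenerating surfaces}\label{eigenfunctions}
By a \emph{branch} along an analytic curve in $\teich_g$ we mean one of the
analytic eigenvalue functions of lemma \ref{rellich}. Its derivative is
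obtained by differentiating the Rayleigh quotient with the eigenfunction held
fixed, in any smooth trivialisation of the family. We show that branches stay
bounded under pinching and are periodic under twisting. The last subsection
concerns eigenfunctions on the hyperbolic plane.

\subsection{Estimates in the collar}
For a function $u$ on $Z$, let $\bar u(a)=\int_0^1u(x,a)\,\dx x$ and
$u^\perp=u-\bar u$. If $\lap u=\lambda u$, both parts satisfy the same
equation, and in particular
\begin{equation}\label{zero mode}
  (r^2\bar u')'+\lambda\bar u=0.
\end{equation}

\begin{lem}\label{decay}
Let $\Lambda\ge4$ and $a_1=\Lambda^{-1/2}/2$, and let $W$ be the complement of
$\{\abs a<a_1/2\}$ in $X(\ell,\theta)$.
\begin{enumerate}
\item If $\ell$ is small, every eigenfunction $u$ with eigenvalue at most
$\Lambda$ satisfies
\[
  \abs{\nabla^nu^\perp}\le C_{n,\Lambda}\,e^{-1/(2r)}\,\norm u_{L^2(W)}
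  \quad\text{on $Z$, for all $n\ge0$.}
\]
\item Let $\ell_k\to0$, and let $u_k$ be eigenfunctions on $X(\ell_k,\theta)$
with eigenvalues at most $\Lambda$ and $\norm{u_k}_{L^2(W)}=1$. Then a
subsequence converges smoothly on compact subsets of $Y$ to a non-zero solution
of $\lap u_\infty=\lambda_\infty u_\infty$, where $\lambda_\infty\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\norm u_{L^2(W)}=1$. Interior estimates bound $u$ and its derivatives
outside $\{\abs a<a_1\}$. In the coordinate $t=\int_0^ar^{-2}\dx a$, the
equation reads $u_{tt}+u_{xx}=-\lambda r^2u$. For $\abs a\le a_1$ and
$\ell\le a_1$ we have $\lambda r^2\le1$, so $h(t)=\int_0^1(u^\perp)^2\dx x$
satisfies
\[
  h''\ge2\int_0^1u_x^2\,\dx x-2h\ge(8\pi^2-2)h\ge4h.
\]
Let $t_1$ correspond to $a_1$. The maximum principle gives
$h\le Ce^{-2(t_1-\abs t)}$. The function $1/r$ is $1$-Lipschitz in $t$ and
bounded at $t_1$, so $h\le Ce^{-2/r}$. Interior estimates in the flat
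coordinates $(x,t)$ now give $\abs{\nabla^nu^\perp}\le C_nr^{-n}e^{-1/r}$,
which proves part 1.

On compact subsets of $\{a\ne0\}$, equation \eqref{zero mode} is regular
uniformly in $\ell$, and its Cauchy data at $\pm a_1$ are bounded. Together
with part 1, this bounds the $u_k$ on compact subsets of $Y$. Part 2 follows by
elliptic regularity, and the limit has norm one on $W$.
\end{proof}

\subsection{Branches under pinching}
The $n$-th eigenvalue is bounded on moduli space, but a branch might cross
infinitely many others and escape to infinity. Results that exclude this in
degenerating families go back to Wolpert \cite{wolpert1} and Judge
\cite{judge}. We give a direct proof for our family.

\begin{prop}\label{bounded}
Every branch $\lambda(\ell)$ along $\ell\mapsto X(\ell,\theta)$ is bounded as
$\ell\to0$.
\end{prop}
\begin{proof}
We may assume $\lambda>0$, and constants may now depend on the branch. Let $u$
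be the corresponding eigenfunction of norm one. Its energy in $Z$ is
$\int(r^2u_a^2+r^{-2}u_x^2)\,\dx x\,\dx a$, and outside $Z$ the derivative of
the metric with respect to $\ell$ is bounded. Hence
\begin{equation}\label{variation}
  -\ell\lambda'\le2\ell^2\int_Zr^{-4}u_x^2+C\ell\lambda.
\end{equation}
Put $\mu=\ell^2\lambda$. Let $\omega=\min(\rho^2,1)$, extended by $1$ outside
$Z$, and let $M=\int\omega u^2$. We have $r^{-2}u_x^2\le\abs{\nabla u}^2$ and
$\ell^2r^{-2}=\sech^2\rho\le1-\omega/2$, so \eqref{variation} gives
\begin{equation}\label{mu}
  \ell\mu'/\mu\ge\lambda^{-1}\int\omega\abs{\nabla u}^2-C\ell.
\end{equation}
In particular $\mu e^{C\ell}$ is non-decreasing in $\ell$. So $\mu$ has a limit
$\mu_0\ge0$ as $\ell\to0$, and $\mu\ge\mu_0-C\ell$.

\emph{Step 1: the limit $\mu_0$ is zero.} Suppose that $\mu_0>0$. Since
$\abs{\nabla\omega}\le2\omega^{1/2}$,
\[
  \lambda M=\int\omega\abs{\nabla u}^2+\int u\,\nabla\omega\cdot\nabla u
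  \le2\int\omega\abs{\nabla u}^2+1.
\]
As $1/\lambda=\Ord(\ell^2)$, inequality \eqref{mu} becomes
\begin{equation}\label{mu2}
  \ell\mu'/\mu\ge M/2-C\ell.
\end{equation}
We claim that, for small $\ell$,
\begin{equation}\label{claim}
  M\ge\kappa\,\eta^{1/2},\qquad\text{where}\quad\eta=\abs{\mu-\mu_0}+\ell.
\end{equation}

Write $u=(\ell\cosh\rho)^{-1/2}\sum_nw_n(\rho)e^{2\pi inx}$ in $Z$. Each
$w=w_n$ solves $w''+qw=0$, with
\[
  \ell^2q=\mu-(2\pi n)^2\sech^2\rho-\tfrac14\ell^2(1+\sech^2\rho).
\]
It is enough to show, uniformly in $n$, that
\begin{equation}\label{mode}
  \int_{-1}^1\abs w^2\,\dx\rho
  \le C\eta^{-1/2}\int_{-2}^2\omega\abs w^2\,\dx\rho.
\end{equation}
Indeed, summation over $n$ gives $1-M\le C\eta^{-1/2}M$, and this implies
\eqref{claim}.

Let $(2\pi n)^2>\mu_0$. For small $\ell$ we have $q\le0$ on an interval
$\abs\rho\le\rho_0$, where $\rho_0\in(0,1)$ is independent of $n$ and $\ell$.
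There $\abs w^2$ is convex, so its integral over $\abs\rho\le\rho_0/2$ is at
most its integral over $\rho_0/2\le\abs\rho\le\rho_0$. This gives \eqref{mode}.

Let $(2\pi n)^2\le\mu_0$, and put $B=\int_{1\le\abs\rho\le2}\abs w^2$. The
function $H=\abs{w'}^2+q\abs w^2$ has derivative $q'\abs w^2$, so it increases
as $\rho$ moves away from $0$. Since $\abs q\le C\ell^{-2}$, integration by
parts against a cut-off function bounds the integral of $H$ over
$4/3\le\abs\rho\le5/3$ by $C\ell^{-2}B$. Hence $H\le C\ell^{-2}B$ on $[-1,1]$.
Moreover, for some constant $C_1$,
\[
  \ell^2q\ge\eta+\mu_0\tanh^2\rho-C_1\ell.
\]
If $L$ is a large constant and $L\ell^{1/2}\le\abs\rho\le1$, it follows that
$\ell^2q\ge\kappa(\eta+\rho^2)$, and therefore
\begin{equation}\label{pointwise}
  \abs w^2\le CB/(\eta+\rho^2),\qquad\abs{w'}^2\le C\ell^{-2}B.
\end{equation}
The same argument applies for $\abs\rho\le L\ell^{1/2}$, unless
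$(2\pi n)^2=\mu_0$ and $\eta<2C_1\ell$. In that case $\abs q\le C/\ell$ on this
interval, so the logarithmic derivative of $\abs w^2+\ell\abs{w'}^2$ is
$\Ord(\ell^{-1/2})$. The interval has length $2L\ell^{1/2}$, so
\eqref{pointwise} extends to it from its endpoints. Integration of
\eqref{pointwise} gives \eqref{mode}, and the claim is proved.

Since $\eta^{1/2}\ge\ell^{1/2}$, the inequalities \eqref{mu2} and \eqref{claim}
yield $\ell\mu'\ge\kappa\eta^{1/2}$ for small $\ell$. Thus $\mu>\mu_0$, and the
derivative of $(\mu-\mu_0)^{1/2}$ is at least $\kappa/\ell$. This is not
integrable at $0$, a contradiction.

\emph{Step 2: the branch is bounded.} Let $\chi(a)$ be a cut-off function
supported in the interior of $Z$ and equal to $1$ for $\abs a\le1/4$. The
function $\psi=\chi/r$ satisfies $\abs{\nabla\psi}\le C/r$, so
\[
  \int_Z\chi^2r^{-4}u_x^2\le\int_Z\abs{\nabla(\psi u^\perp)}^2
  =\int_Z\bigl(\lambda\psi^2+\abs{\nabla\psi}^2\bigr)(u^\perp)^2
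  \le(\lambda+C)\int_Zr^{-2}u_x^2\le(\lambda+C)\lambda.
\]
The integral of $r^{-4}u_x^2$ over $\abs a\ge1/4$ is at most $16\lambda$. By
\eqref{variation} we obtain
\[
  \ell\mu'/\mu\ge2-C\mu-C\ell.
\]
As $\mu\to0$, the right-hand side is at least $1$ for small $\ell$, so
$\mu=\Ord(\ell)$. It is then at least $2-C\ell$, so $\mu=\Ord(\ell^2)$.
\end{proof}

\subsection{Branches under twisting}
\begin{prop}\label{periodic}
For each $\Lambda\ge4$ there is a constant $C$ with the following property for
all sufficiently small $\ell$. If a branch $\lambda(\theta)$ along
$\theta\mapsto X(\ell,\theta)$ takes a value in $[0,\Lambda]$, then it is
periodic with an integer period $m$ such that $1\le m\ell\le C$.
\end{prop}
\begin{proof}
By the collar lemma, a unit ball in $\IH$ contains $\Ord(1/\ell)$ points of any
orbit of the uniformising group. Thus $\tr e^{-\lap}=\Ord(1/\ell)$, and there
are $\Ord(1/\ell)$ eigenvalues in $[0,\Lambda+2]$.

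A change of the twist by $s$ is realised by replacing $\dx x$ with
$\dx x+s\,\xi(a)\,\dx a$ in \eqref{metric}. Here $\xi$ is supported in
$[-\ell,\ell]$, has integral one and is $\Ord(1/\ell)$. The derivative of a
branch with normalised eigenfunction $u$ is therefore
$\pm2\int r^2\xi\,u_xu_a$. As long as the eigenvalue is at most $\Lambda+2$,
lemma \ref{decay} shows that this is $\Ord(e^{-1/(3\ell)})$.

The ordered eigenvalues are continuous, piecewise analytic and $1$-periodic in
$\theta$. Those that meet $[0,\Lambda+1]$ thus sweep out a set of measure
$\Ord(\ell^{-1}e^{-1/(3\ell)})$. For small $\ell$, some number
$\Lambda'\in(\Lambda,\Lambda+1)$ is therefore not an eigenvalue for any
$\theta$, and no branch crosses it.

There are $\Ord(1/\ell)$ branches below $\Lambda'$. If $\lambda(\theta)$ is one
of them, then $\lambda(\theta+1)$ agrees with one of them on an uncountable
set, hence everywhere. So the unit shift permutes these functions, and each has
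an integer period of size $\Ord(1/\ell)$. A suitable multiple of this period
satisfies both inequalities.
\end{proof}

\subsection{A uniqueness statement in the hyperbolic plane}
The following proposition converts Taylor coefficients of a geodesic integral
into moments of the function. A similar conversion occurs in the theory of
period functions of Lewis and Zagier \cite{lz}.

\begin{prop}\label{fan}
Let $(t,\varphi)$ be polar coordinates around a point of $\IH$, and let
$\sigma$ be the half-turn about this point. Let $v$ be a $\sigma$-invariant
solution of $\lap v=\lambda v$ on $\IH$, where $\lambda\ge0$. Suppose that for
all $n\ge0$
\[
  \abs{\nabla^nv(t,0)}\le C_n\exp(-\kappa e^t)\quad(t\ge0)
  \qquad\text{and}\qquad
  \int_0^\infty\partial_\varphi^nv(t,0)\,\dx t=0.
\]
Then $v=0$.
\end{prop}
\begin{proof}
We use the upper half-plane, with $\sigma(z)=-1/z$ and with the ray $\varphi=0$
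on the imaginary axis. By symmetry, all partial derivatives of $v$ at $iy$ are
$\Ord(\exp(-\kappa(y+1/y)))$. This justifies the integrations by parts below.
Put
\[
  I_j(f)=\int_0^\infty f(iy)\,y^{-j-1}\,\dx y,
\]
and consider the Killing fields
\[
  D=x\partial_x+y\partial_y,\qquad N=\partial_x,\qquad
  N'=(x^2-y^2)\partial_x+2xy\,\partial_y.
\]
We have $\partial_\varphi=\pm(N+N')/2$, so the hypothesis says that
$I_0((N+N')^nv)=0$ for all $n$.

On the solutions of $\lap f=\lambda f$, these fields satisfy
\[
  N'N=D^2-D+\lambda,\quad NN'=D^2+D+\lambda,\quad
  ND=(D+1)N,\quad N'D=(D-1)N'.
\]
A word of length $n$ that contains both $N$ and $N'$ therefore acts as
$Q(D)N^k$ or $Q(D)N'^k$, with a polynomial $Q$ and $k\le n-2$. We have
$I_0(Df)=0$. Moreover $I_0(N'^kv)=I_0(N^kv)$, because $\sigma$ interchanges $N$
and $N'$ and preserves $I_0$ and $v$. For $n\ge1$ it follows that
$I_0((N+N')^nv)$ equals $2I_0(N^nv)$ plus a linear combination of the
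$I_0(N^kv)$ with $k<n$. By induction,
\[
  I_0(\partial_x^nv)=0\quad\text{for all $n\ge0$.}
\]

Each $f=\partial_x^kv$ satisfies $f_{xx}=-f_{yy}-\lambda y^{-2}f$, so
\[
  I_j(f_{xx})=-\bigl((j+1)(j+2)+\lambda\bigr)I_{j+2}(f).
\]
The factor is non-zero for $j\ge0$. Hence $I_{2n}(f)=0$ for all $n\ge0$ if $f$
is $v$ or $v_x$. In other words, all even moments of the exponentially decaying
function $s\mapsto s^{-1}f(i/s)$ on $(0,\infty)$ vanish. Its cosine transform
is analytic in a strip and has zero Taylor series, so the function is zero.
Thus $v$ has zero Cauchy data on the imaginary axis. As $v$ is real-analytic,
it vanishes.
\end{proof}

\section{Non-vanishing of periods}\label{periods}
\subsection{The main theorem}
By a \emph{cycle} we mean a finite real linear combination $c=\sum c_k\gamma_k$
of closed geodesics. The period $P_c$ and the number $i(c,\alpha)$ are defined
by linearity.

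\begin{dfn}
A cycle $c$ is \emph{admissible} if $i(c,\alpha)\ne0$ for some non-separating
simple closed curve $\alpha$.
\end{dfn}

\begin{thm}\label{main}
Let $g\ge3$, and let $c$ be an admissible cycle. The surfaces on which $P_c$
vanishes on some eigenspace form a thin subset of $\teich_g$.
\end{thm}

We first describe the thin set. Let $\mathcal C$ consist of $c$ and all
non-separating simple closed curves. Call $X\in\teich_g$ \emph{regular} if each
of its eigenvalues has the following properties.
\begin{itemize}
\item[(R1)] It does not split into distinct eigenvalues on nearby surfaces.
\item[(R2)] If $b\in\mathcal C$ and $P_b$ vanishes on its eigenspace, then
$P_b$ vanishes on the corresponding eigenspace of all nearby surfaces.
\end{itemize}
By lemma \ref{regular}, the surfaces that are not regular form a thin set.

For each non-separating simple closed curve $\alpha$, fix coordinates as in
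section \ref{family}. If $X=X(\ell,\theta)$, put $\ell_k=2^{-k}\ell$ and
$X_k=X(\ell_k,\theta)$ for $k\ge0$. Let $\mathcal N$ be the set of all $X$ such
that, for some $\alpha$, one of the $X_k$ is not regular or the limit surface
is exceptional. The maps $X\mapsto X_k$ are analytic diffeomorphisms, and
$X\mapsto Y$ is a coordinate projection. So $\mathcal N$ is thin by lemma
\ref{maximal}.

\begin{prop}\label{spread}
Let $X\notin\mathcal N$ and $b\in\mathcal C$, and suppose that $P_b$ vanishes
on an eigenspace $E$ of $X$. Let $\alpha$ be a non-separating simple closed
curve with $i(b,\alpha)\ne0$.
\begin{enumerate}
\item For all large $k$ there are a non-zero eigenfunction $u_k$ on $X_k$ and
an integer $m_k$ such that the eigenvalues are bounded, $1\le m_k\ell_k\le C$,
and
\[
  P_\alpha(u_k)=0,\qquad P_{T^jb}(u_k)=0\quad\text{for all $j\in m_k\IZ$}.
\]
\item The period $P_\alpha$ vanishes on $E$.
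\end{enumerate}
\end{prop}
\begin{proof}
Apply lemma \ref{rellich} to the pinching curve through $X$. Let $E(\ell)$ be
the span of those analytic eigenfunctions that lie in $E$ at $X$. By (R1), (R2)
and analyticity, they share one branch $\lambda(\ell)$, and $P_b$ vanishes on
$E(\ell)$ for all $\ell$. By (R1) at $X_k$, a branch that meets $\lambda$ at
$\ell_k$ coincides with it. So $E_k=E(\ell_k)$ is a full eigenspace of $X_k$.
The eigenvalues $\lambda(\ell_k)$ are bounded by proposition \ref{bounded}.

Now let $k$ be large, and apply lemma \ref{rellich} to the twist curve through
$X_k$. Since $X_k$ is regular, the analytic eigenfunctions that start in $E_k$
again share one branch, and $P_b$ vanishes on them along the whole curve. The
branch has a period $m_k$ as in proposition \ref{periodic}. After a twist by
$j\in m_k\IZ$, the surface is $X_k$ with its marking changed by $T^{\pm j}$.
The continued eigenfunctions are orthonormal and have eigenvalue
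$\lambda(\ell_k)$, so they again span $E_k$. Hence $P_{T^jb}$ vanishes on $E_k$
for all $j\in m_k\IZ$.

Letting $j\to\infty$ in lemma \ref{growth}, we see that $P_\alpha$ vanishes on
$E_k$. This proves part 1. By (R2), $P_\alpha$ vanishes on $E(\ell)$ for $\ell$
near $\ell_k$. By analyticity it does so for all $\ell$, which proves part 2.
\end{proof}

\begin{prop}\label{symmetry}
Let $\beta$ be a simple closed curve with $i(\alpha,\beta)=1$. If there are
$u_k$ and $m_k$ as in part 1 of proposition \ref{spread} with $b=\beta$, then
the limit surface $Y$ is exceptional.
\end{prop}
\begin{proof}
Normalise the $u_k$ as in lemma \ref{decay}, and pass to a subsequence that
converges to $u_\infty\ne0$. On $X_k$ we use the notation of lemma
\ref{pencil}, and we write $v_k$ for the function \eqref{v} formed from $u_k$.

\emph{The limit of the pencil.} The projection of $\delta$ crosses each half of
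the collar once, along a line $x=\mathrm{const}$, and these two pieces have the
same length $\log(1/\ell_k)+\Ord(1)$. The piece between them has bounded
length, because $\delta$ is shortest in a homotopy class of arcs that does not
depend on $k$. So the projection of $p$ stays in a compact subset of $Y$, and
\[
  d_k=\mathrm{dist}(p,\alpha^+)=\log(1/\ell_k)+\Ord(1).
\]
We may assume that the projections of $p$ and of the direction of $\delta$
converge. Use polar coordinates $(t,\varphi)$ around $p$, with $\varphi=0$
pointing along $\delta$ towards $\alpha^+$. Then $v_k$ converges smoothly on
compact subsets of $\IH$ to
\[
  v=\tilde u_\infty+\tilde u_\infty\circ\sigma.
\]
We will show that $v$ satisfies the hypotheses of proposition \ref{fan}.

\emph{Decay.} The function $\bar u_k(a)+\bar u_k(-a)$ is an even solution of
\eqref{zero mode}. It vanishes at $a=0$ because $P_\alpha(u_k)=0$, so it is
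zero. Lemmas \ref{pencil} and \ref{decay} therefore give
\begin{equation}\label{v decay}
  \abs{\nabla^nv_k}\le C_ne^{-1/(2r)}
\end{equation}
in the lifted collar around $\alpha^+$. Let $0\le t\le d_k$ and
$\abs\varphi\le1/\sinh d_k$. The point $(t,\varphi)$ is at distance at most $1$
from $(t,0)$, so its distance $\rho$ from $\alpha^+$ is at most $d_k-t+1$. Thus
$\ell_k\cosh\rho\le Ce^{-t}$, and the point lies in the lifted collar once $t$
exceeds a constant. For bounded $t$ we use the convergence of $v_k$, and we
obtain
\begin{equation}\label{dominated}
  \abs{\nabla^nv_k(t,\varphi)}\le C_n\exp(-\kappa e^t),\qquad
  0\le t\le d_k,\quad\abs\varphi\le1/\sinh d_k.
\end{equation}
In the limit, this is the first hypothesis.

\emph{Vanishing to infinite order.} Put
$F_k(\varphi)=\int_0^{d_k}v_k(t,\varphi)\,\dx t$, and fix $n\ge0$. The points
$q_j$ with $j\in m_k\IZ$ are spaced along $\alpha^+$ at the distance
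$m_k\ell_k/2$, which lies between $1/2$ and a constant. Choose $n+1$
consecutive ones whose signed distances $s_0,\dots,s_n$ from the foot of
$\delta$ lie in $[0,C_n]$. Their polar angles $\varphi_\nu$ are given by
\[
  \tan\varphi_\nu=\tanh s_\nu/\sinh d_k.
\]
So $\abs{\varphi_\nu}\le1/\sinh d_k$, and any two of these angles differ by at
least $\kappa_n\ell_k$.

The segment from $(d_k,\varphi_\nu)$ to the corresponding point $q_j$ has
length at most $s_\nu$, and it stays within distance $1$ of $\alpha^+$. The
integral of $v_k$ from $p$ to $q_j$ is zero by lemma \ref{pencil}. Hence
\eqref{v decay} shows
\[
  \abs{F_k(\varphi_\nu)}\le C_ne^{-1/(4\ell_k)},\qquad\nu=0,\dots,n.
\]
By the mean value theorem for divided differences, there is an angle $\zeta_k$
with $\abs{\zeta_k}\le1/\sinh d_k$ and
\[
  \abs{F_k^{(n)}(\zeta_k)}\le C_n\,\ell_k^{-n}e^{-1/(4\ell_k)}\longrightarrow0.
\]
The field $\partial_\varphi$ and its covariant derivatives are $\Ord(e^t)$. So
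\eqref{dominated} and dominated convergence yield
\[
  \int_0^\infty\partial_\varphi^nv(t,0)\,\dx t
  =\lim_{k\to\infty}F_k^{(n)}(\zeta_k)=0.
\]
Proposition \ref{fan} now gives $v=0$, which says that $\tilde u_\infty$ is odd
under $\sigma$.
\end{proof}

\paragraph{Proof of theorem \ref{main}.}
Let $X\notin\mathcal N$, and suppose that $P_c$ vanishes on an eigenspace $E$.
Choose a non-separating simple closed curve $\beta$ with $i(c,\beta)\ne0$. Part
2 of proposition \ref{spread}, with $\beta$ as the pinched curve, shows that
$P_\beta$ vanishes on $E$.

Now choose a simple closed curve $\alpha$ with $i(\alpha,\beta)=1$. It is
non-separating, so part 1 applies to $\alpha$ and $b=\beta$. By proposition
\ref{symmetry}, the limit surface for $\alpha$ is exceptional. This contradicts
$X\notin\mathcal N$.\qed

\subsection{Consequences}
The non-separating simple closed geodesics fill the surface, so every closed
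geodesic is an admissible cycle. There are countably many closed geodesics, and
the theorem in the introduction follows.

\paragraph{Proof of the corollary.}
Let $\gamma,\gamma'$ be distinct simple closed geodesics. They define distinct
projective measured laminations, and the non-separating curves are dense in the
space of these \cite{flp}. So $i(\gamma,\cdot)$ and $i(\gamma',\cdot)$ are not
proportional on the non-separating curves, and $\gamma-z\gamma'$ is admissible
for every real $z$.

Apply theorem \ref{main} to all closed geodesics and to all these cycles with
algebraic $z$. Outside a thin set, we obtain countably many non-zero linear
functionals on each eigenspace. For almost every orthonormal basis of the
eigenspace, no basis vector lies in any of their kernels. This proves part 1.

For part 2, integrate the heat kernel of $X$ over $\gamma\times\gamma$. The
result is
\[
  \sum_\lambda p_\gamma(\lambda)\,e^{-\lambda t}.
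\]
Now write the kernel as a sum over $\Gamma$, and group the terms into double
cosets of the stabiliser of a lift of $\gamma$, as in \cite{mmw}. The trivial
double coset contributes the length of $\gamma$ times a universal function of
$t$. Each of the others contributes the integral of the heat kernel of $\IH$
over a pair of disjoint geodesics, and this depends only on the length of their
common perpendicular. So the given lengths determine the series, and therefore
all exponents that have a non-zero coefficient. By the theorem, these are all
the eigenvalues.\qed

\begin{rem}\label{sharp}
Let $X$ be the double of a surface with geodesic boundary. If the boundary is
pinched and nothing else degenerates, the first positive eigenvalue becomes
simple, and its eigenfunction is odd under the reflection. Its periods along
the fixed geodesics vanish. So the thin set is not empty in any genus.

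In genus two, the hyperelliptic involution maps every simple closed geodesic to
itself \cite{hs}. If three disjoint non-separating geodesics are sufficiently
short, the first positive eigenvalue is simple. Its eigenfunction is close to
opposite constants on the two pairs of pants, which the involution
interchanges. So it is odd, and all its periods along simple closed geodesics
vanish. This happens on an open subset of $\teich_2$.
\end{rem}

\appendix
\section{Analytic families of eigenfunctions}
The universal curve over $\teich_g$ is a proper real-analytic submersion, and
the hyperbolic metrics on its fibres form an analytic family. The total space
has an analytic Riemannian metric by Grauert's embedding theorem
\cite{grauert}. Horizontal transport therefore gives analytic trivialisations
over small open sets and over analytic curves. We call a family of functions on
the fibres \emph{analytic} if it is real-analytic on the total space. Closed
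geodesics vary analytically with the surface, so the periods of such a family
are analytic functions of the parameter.

\begin{lem}\label{rellich}
\begin{enumerate}
\item Along an analytic curve in $\teich_g$, defined on an open interval, there
are analytic families of real eigenfunctions with analytic eigenvalues that
form a complete orthonormal system for each value of the parameter.
\item Let $J$ be a compact interval whose endpoints are not eigenvalues of
$X\in\teich_g$. Near $X$, the sum of the eigenspaces with eigenvalues in $J$
has an analytic orthonormal frame.
\end{enumerate}
\end{lem}
\begin{proof}
After conjugation with the square root of the area density, the Laplacians form
a self-adjoint analytic family with compact resolvent and fixed domain $H^2$.
Part 1 is then Rellich's theorem \cite[VII, theorem 3.9]{kato}, and part 2
follows from the analyticity of the Riesz projection. Both give families that
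are analytic with values in $H^2$. They extend holomorphically in the parameter
and solve elliptic equations, or systems, with analytic coefficients. The
analytic regularity estimates for these are locally uniform in the complex
parameter, so the families are analytic in all variables.
\end{proof}

\begin{lem}\label{regular}
For any countable set $\mathcal C$ of cycles, the surfaces that violate
{\rm(R1)} or {\rm(R2)} form a thin subset of $\teich_g$.
\end{lem}
\begin{proof}
Cover the set of all pairs consisting of a surface and one of its eigenvalues
by countably many products $U\times J$ as in part 2 of lemma \ref{rellich},
with $U$ connected. On each $U$, the Laplacian restricts to an analytic
symmetric matrix $A$. Let $d$ be the largest number of distinct eigenvalues
that $A$ has at a point of $U$. The Gram determinant
\[
  \det\bigl(\tr A^{i+j}\bigr)_{0\le i,j<d}
\]
is analytic, and it is non-zero exactly where this number is attained. At such
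a point no eigenvalue of $A$ can split. So (R1) fails only on a thin set.

The set where the determinant is non-zero is covered by countably many
connected open sets on which each eigenspace of $A$ has an analytic orthonormal
frame $(u_i)$. For $b\in\mathcal C$, the function $\sum_iP_b(u_i)^2$ is
analytic on such a set. Condition (R2) can fail only at the zeros of those
among these functions that do not vanish identically.
\end{proof}

\begin{thebibliography}{99}
\bibitem{buser} P.~Buser. \emph{Geometry and Spectra of Compact Riemann
Surfaces}. Birkh\"auser, 1992.
\bibitem{cn} P.~Constantinescu and A.~C. Nordentoft. Non-vanishing of geodesic
periods of automorphic forms. \emph{Geom. Funct. Anal.} 35, 2025.
\bibitem{flp} A.~Fathi, F.~Laudenbach and V.~Po\'enaru. \emph{Travaux de
Thurston sur les surfaces}. Ast\'erisque 66--67, 1979.
\bibitem{good} A.~Good. \emph{Local Analysis of Selberg's Trace Formula}.
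Lecture Notes in Math. 1040, Springer, 1983.
\bibitem{grauert} H.~Grauert. On Levi's problem and the imbedding of
real-analytic manifolds. \emph{Ann. of Math.} 68, 1958.
\bibitem{hs} A.~Haas and P.~Susskind. The geometry of the hyperelliptic
involution in genus two. \emph{Proc. Amer. Math. Soc.} 105, 1989.
\bibitem{hejhal} D.~A. Hejhal. Sur certaines s\'eries de Dirichlet associ\'ees
aux g\'eod\'esiques ferm\'ees d'une surface de Riemann compacte. \emph{C. R.
Acad. Sci. Paris} 294, 1982.
\bibitem{hj} L.~Hillairet and C.~Judge. Hyperbolic triangles without embedded
eigenvalues. \emph{Ann. of Math.} 187, 2018.
\bibitem{judge} C.~Judge. Tracking eigenvalues to the frontier of moduli space
II: Limits for eigenvalue branches. \emph{Geom. Funct. Anal.} 12, 2002.
\bibitem{kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Second
edition, Springer, 1976.
\bibitem{lz} J.~Lewis and D.~Zagier. Period functions for Maass wave forms I.
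\emph{Ann. of Math.} 153, 2001.
\bibitem{mmw} K.~Martin, M.~McKee and E.~Wambach. A relative trace formula for
a compact Riemann surface. \emph{Int. J. Number Theory} 7, 2011.
\bibitem{reznikov} A.~Reznikov. Non-vanishing of periods of automorphic
functions. \emph{Forum Math.} 13, 2001.
\bibitem{schulze} M.~Schulze. On the resolvent of the Laplacian on functions
for degenerating surfaces of finite geometry. arXiv:math/0410434, 2004.
\bibitem{singerman} D.~Singerman. Finitely maximal Fuchsian groups. \emph{J.
London Math. Soc.} (2) 6, 1972.
\bibitem{sxz} C.~D. Sogge, Y.~Xi and C.~Zhang. Geodesic period integrals of
eigenfunctions on Riemannian surfaces and the Gauss-Bonnet theorem. \emph{Camb.
J. Math.} 5, 2017.
\bibitem{uhlenbeck} K.~Uhlenbeck. Generic properties of eigenfunctions.
\emph{Amer. J. Math.} 98, 1976.
\bibitem{waldspurger} J.-L. Waldspurger. Sur les valeurs de certaines fonctions
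$L$ automorphes en leur centre de sym\'etrie. \emph{Compositio Math.} 54, 1985.
\bibitem{wolpert1} S.~A. Wolpert. Spectral limits for hyperbolic surfaces II.
\emph{Invent. Math.} 108, 1992.
\bibitem{wolpert2} S.~A. Wolpert. Disappearance of cusp forms in special
families. \emph{Ann. of Math.} 139, 1994.
\bibitem{zelditch} S.~Zelditch. Kuznecov sum formulae and Szeg\H o limit
formulae on manifolds. \emph{Comm. Partial Differential Equations} 17, 1992.
\end{thebibliography}
\end{document}
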